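\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Subalgebras of interpretability algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\ILM}{\mathbf{ILM}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\seq}[1]{\langle#1\rangle}

\begin{document}

\maketitle

\begin{abstract}
We characterize the recursively enumerable algebras that embed recursively into the interpretability algebra of $T$, for every consistent r.e.\ extension $T$ of Peano arithmetic.
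This is the counterpart for the interpretability logic $\ILM$ of Shavrukov's theorem on provability algebras, but the answer is different.
Shavrukov's criterion remains correct exactly when $T$ is not $\Sigma_1$-sound.
For $\Sigma_1$-sound $T$ it fails, for a reason that comes from the failure of interpolation in $\ILM$, and the correct criterion depends on the strength of $T$.
For example, the one-generated subalgebras for $\PA$ code exactly the $\varepsilon_0$-r.e.\ sets, and the interpretability algebras of sound theories need not be mutually embeddable.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

Solovay's theorem \cite{Sol76} identifies $\GL$ as the provability logic of Peano arithmetic $\PA$.
Shavrukov \cite{Sha93} extended it from single formulas to arbitrary recursively enumerable (r.e.) modal theories.
The \textit{provability algebra} of a theory $T$ is its Lindenbaum algebra with the operator $\Box$ of provability in $T$.
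An algebra has the \textit{strong disjunction property} (SDP) if $0 \neq 1$ and $\Box a \lor \Box b = 1$ implies $a = 1$ or $b = 1$.
Shavrukov proved that an r.e.\ $\GL$-algebra embeds recursively into the provability algebra of a $\Sigma_1$-sound $T$ if and only if it has SDP.
If $T$ is not $\Sigma_1$-sound, the only condition is that the two algebras satisfy the same equations $\Box^n 0 = 1$.
Zambella \cite{Zam94} simplified the proof and extended it to weaker theories.
Thus the provability algebras of all $\Sigma_1$-sound theories are mutually embeddable, although those of $\PA$ and $\ZF$ are not isomorphic \cite{Sha93b}.

The \textit{interpretability algebra} $\I_T$ is the Lindenbaum algebra of $T$ with the binary operator $\varphi \rhd \psi$, which formalizes ``$T + \varphi$ interprets $T + \psi$''.
Berarducci \cite{Ber90} and Shavrukov \cite{Sha88} proved that the logic of $\I_\PA$ is $\ILM$.
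Stranneg{\aa}rd \cite{Str99} extended this to a compactness theorem for certain r.e.\ sets of formulas.
From it he derived uniform arithmetical completeness of $\ILM$ and a partial answer to a question of Orey \cite{Ore61}.
He also extended mutual embeddability to some bimodal provability algebras \cite{Str97}.
To our knowledge, no characterization of the r.e.\ subalgebras of $\I_\PA$ has been given.

There is a modal reason to expect difficulties.
The base logic $\IL$ has explicit fixed points \cite{DeJVis91} and the Craig interpolation property \cite{AHD01}.
Iwata, Kurahashi and Okawa \cite{IKO20} showed that these two properties go together in twelve sublogics of $\IL$.
In $\ILM$ they come apart: fixed points remain, but interpolation fails, as Ignatiev observed (see \cite{Vis97}).
Shavrukov's original proof, on the other hand, used uniform interpolation for $\GL$.

In this paper, we solve the embedding problem for $\I_T$.
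The criterion uses what we call an \textit{Orey system}.
This is an r.e.\ set of $\rhd$-formulas in which auxiliary variables $q_k$ play the role of finite fragments of a theory.
It determines a modal theory and a $\Pi_2$ relation, the intended true interpretability relation, by the $\forall\exists$ pattern of Orey's compactness theorem.
The system is \textit{reflexive} if the theory is true when $\rhd$ is read as this relation, and \textit{$T$-reflexive} if $T$ verifies this fragment by fragment.
Our main result (Theorem \ref{Thm:Main}) says that, for $\Sigma_1$-sound $T$, the r.e.\ subalgebras of $\I_T$ are exactly the algebras presented by $T$-reflexive Orey systems.
It also describes all interpretability relations that can actually hold among their elements.
Table \ref{Tab1} compares the results with those for provability.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
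 & provability \cite{Sha93} & interpretability \\
\hline\hline
$T$ not $\Sigma_1$-sound & same height & same height \\
\hline
$T$ $\Sigma_1$-sound & SDP & $T$-reflexive Orey system \\
\hline
\quad finitely presented case & SDP & SDP \\
\hline
some sound $T$ & SDP & reflexive Orey system \\
\hline
same for all sound $T$? & yes & no \\
\hline
\end{tabular}
\caption{Criteria for recursive embeddability of an r.e.\ algebra}\label{Tab1}
\end{table}

The criterion is more complicated than SDP, and we show that this is unavoidable in two ways.
First, one r.e.\ algebra with SDP has no recursive embedding into $\I_T$ for any $\Sigma_1$-sound $T$ (Theorem \ref{Thm:CE}).
Secondly, the criterion has to mention $T$.
For sound $T$, the one-generated subalgebras of $\I_T$ determine the class of sets that are provably limit computable in $T$ (Theorem \ref{Thm:Code}).
For $\PA$ this class is level $\varepsilon_0$ of the Ershov hierarchy.
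So the propositional structure of interpretability, unlike that of provability, detects proof-theoretic strength already in its one-generated subalgebras.

Section \ref{Sec:Prelim} fixes notation.
In Section \ref{Sec:Orey}, we introduce Orey systems, state the main theorem and prove that its condition is necessary.
In Section \ref{Sec:Emb}, we prove that it is sufficient.
In Section \ref{Sec:Pos}, we treat finitely presented algebras, unsound theories, and interpretability among Boolean combinations of sentences.
In Section \ref{Sec:Neg}, we prove the two negative results.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{$\ILM$ and its models}

Formulas are built from variables $p_0, p_1, \ldots$ and $\bot$ by $\to$ and $\rhd$.
We put $\Box A :\equiv \neg A \rhd \bot$, $\Diamond A :\equiv \neg\Box\neg A$ and $\boxdot A :\equiv A \land \Box A$.
A \textit{$\rhd$-formula} is one of the form $A \rhd B$.
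The rules of $\ILM$ are Modus Ponens and Necessitation.
Its axioms are the tautologies and the following schemata.
\begin{description}
\item[L2] $\Box(A \to B) \to (\Box A \to \Box B)$;
\item[L3] $\Box(\Box A \to A) \to \Box A$;
\item[J1] $\Box(A \to B) \to A \rhd B$;
\item[J2] $(A \rhd B) \land (B \rhd C) \to A \rhd C$;
\item[J3] $(A \rhd C) \land (B \rhd C) \to (A \lor B) \rhd C$;
\item[J4] $A \rhd B \to (\Diamond A \to \Diamond B)$;
\item[J5] $\Diamond A \rhd A$;
\item[M] $A \rhd B \to (A \land \Box C) \rhd (B \land \Box C)$.
\end{description}
We write $\Delta \vdash A$ if $A$ follows from $\Delta$ and theorems of $\ILM$ by Modus Ponens alone.
A \textit{valuation} gives truth values to the variables and the $\rhd$-formulas, and is extended by truth tables.
If a valuation satisfies all axioms, and satisfies $\Box A$ for each theorem $A$, then it satisfies all theorems.

A \textit{model} is a finite structure $\seq{W, R, \{S_w\}_{w \in W}, \Vdash}$ with the following properties, where $R[w] = \{x : wRx\}$.
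The relation $R$ is transitive and irreflexive.
Each $S_w$ is a preorder on $R[w]$ that contains the restriction of $R$, and $x S_w y$ implies $R[y] \subseteq R[x]$.
Finally, $w \Vdash A \rhd B$ if and only if every $x \in R[w]$ forcing $A$ has an $S_w$-successor forcing $B$.
The \textit{height} of a point is the greatest number of $R$-steps that can be made from it.

\begin{fact}[De Jongh and Veltman \cite{DeJVel90}]\label{Fact:KC}
For finite $\Delta$, we have $\Delta \vdash A$ if and only if, in every model, every point forcing $\Delta$ forces $A$.
\end{fact}

The proof deals only with finite sets of formulas and can be carried out in $\PA$.
We use it there, together with the resulting decision procedure.

A model can be extended by a \textit{root} $z$ that $R$-precedes all old points.
For $S_z$ one may take any preorder containing $R$ such that $x S_z y$ implies $R[y] \subseteq R[x]$.
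Adding a root to a countermodel shows that
\begin{equation}\label{Eq:Root}
\Box B \vdash \Box A \quad\text{implies}\quad \boxdot B \vdash A.
\end{equation}

\subsection{Arithmetical realizations}

By an \textit{arithmetical theory} we mean a consistent r.e.\ extension $T$ of $\PA$, given by an elementary definition of its axioms for which $\PA$ proves that $T$ contains $\PA$.
All our proofs also apply to extensions of $\ZF$, with arithmetic read in $\omega$.
Let $T_k$ consist of a fixed finite fragment $T_0$ of $\PA$ and the axioms of $T$ with codes below $k$.
We write $\Box_T$ and $\Box_k$ for provability in $T$ and in $T_k$, and $\Diamond_k$ for $\neg\Box_k\neg$.
Let $\varphi \rhd_T \psi$ be the $\Pi_2$ sentence saying that every $\Pi_1$ theorem of $T + \psi$ is a theorem of $T + \varphi$.

A \textit{realization} $*$ is a recursive map from variables to sentences.
It is extended to all formulas by reading $\rhd$ as $\rhd_T$.
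We take $T_0$ large enough for provable $\Sigma_1$-completeness, for the usual partial truth definition for $\Pi_3$ sentences, and for clause 3 below.

\begin{fact}[See \cite{Ber90,HP93,JdJ98}]\label{Fact:OH}
The following are provable in $\PA$.
\begin{enumerate}
\item For all $k$ and $\varphi(x)$, $T \vdash \forall x (\Box_k \varphi(\dot x) \to \varphi(x))$.
\item $T + \varphi$ interprets $T + \psi$ if and only if $\varphi \rhd_T \psi$, if and only if $T \vdash \varphi \to \Diamond_l \psi$ for all $l$.
\item $T_0 \vdash A^*$ for every theorem $A$ of $\ILM$ and every assignment $*$ of sentences to its variables.
\end{enumerate}
\end{fact}

\subsection{Modal theories and their algebras}

A \textit{modal theory} is a set $P$ of formulas that contains the theorems of $\ILM$ and is closed under Modus Ponens and Necessitation.
The theory generated by a set $\Ax$ consists of the formulas $A$ with $\Ax \cup \{\Box B : B \in \Ax\} \vdash A$.
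The formulas modulo $P$-provable equivalence form an $\ILM$-algebra, and the r.e.\ $\ILM$-algebras are those obtained from r.e.\ theories.

\begin{defn}
A realization $*$ \textit{realizes} $P$ in $T$ if $P = \{A : T \vdash A^*\}$.
It realizes a pair $(P, \preccurlyeq)$ if, in addition, $A \preccurlyeq B$ holds exactly when $T + A^*$ interprets $T + B^*$.
\end{defn}

Thus $P$ is realizable in $T$ exactly when its algebra embeds recursively into $\I_T$.
For a finitely generated algebra, presented on its generators, every embedding is recursive.

The \textit{height} of $P$ is the least $n$ with $\Box^n \bot \in P$, and is infinite if there is none.
The height of $T$ is defined in the same way using $\Box_T$.
Every $\Sigma_1$-sound theory has infinite height.

A \textit{truth completion} of $P$ is a maximal consistent set $U \supseteq P$ such that $\Box A \in U$ only if $A \in P$.
By compactness, $P$ has a truth completion if and only if its algebra has SDP.
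(Longer disjunctions of boxes reduce to binary ones, since $\Box A \lor \Box B$ implies $\Box(\Box A \lor \Box B)$.)
Every theory realizable in a $\Sigma_1$-sound $T$ has SDP.

\section{Orey systems}\label{Sec:Orey}

In this section, we state the main theorem and prove its easier half.

\subsection{The main theorem}

We add new variables $q_0, q_1, \ldots$.
From now on $X, Y$ range over formulas of the extended language, and $A, B, C, \ldots$ over formulas without the new variables.

\begin{defn}
An \textit{Orey system} is given by two $\Sigma_1$ formulas $\gamma(x)$ and $\delta(x)$, where $\delta$ is true of every natural number.
We denote it by the set $\Gamma$ that consists of the formulas $X \rhd Y$ satisfying $\gamma$, together with $\Box(q_{k+1} \to q_k)$ and $\Box\Box q_k$ for all $k$.
A formula satisfying $\delta$ is \textit{in scope}.
We define
\begin{align*}
\Gamma \vdash_k A &\;:\Longleftrightarrow\; \Gamma \vdash \Box(q_k \to A),\\
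A \in P_\Gamma &\;:\Longleftrightarrow\; \exists k\; \Gamma \vdash_k A,\\
A \preccurlyeq_\Gamma B &\;:\Longleftrightarrow\; \forall l\, \exists k\; \Gamma \vdash (A \land q_k) \rhd (B \land q_l).
\end{align*}
If $v$ assigns truth values to variables, $v \models_\Gamma A$ means that $A$ is true when the variables are evaluated by $v$ and $\rhd$ is read as $\preccurlyeq_\Gamma$.
\end{defn}

The scope matters only inside arithmetic, where it may omit nonstandard formulas.

\begin{defn}
Let $\Rf(k)$ be the natural formalization of the following statement.
\begin{quote}
For every $n$ there is a finite assignment $v$ such that $v \models_\Gamma A$ for all $A \leq n$ in scope with $\Gamma \vdash_k A$.
\end{quote}
The system is \textit{reflexive} if $\Rf(k)$ is true for all $k$.
It is \textit{$T$-reflexive} if $T \vdash \Rf(\bar k)$ for every $k$, and $T \vdash \forall k\, \Box_T \Rf(\dot k)$.
\end{defn}

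The formula $\Rf(k)$ is $\Pi_3$ in $\PA$, and it involves no self-reference.
By K\"onig's lemma, $\Gamma$ is reflexive if and only if some $v$ satisfies $v \models_\Gamma A$ for all $A \in P_\Gamma$.
This is a property of the r.e.\ set $\Gamma$ alone.
If $T \vdash \forall k\, \Rf(k)$, then $\Gamma$ is $T$-reflexive.

\begin{thm}[The embedding theorem]\label{Thm:Main}
Let $T$ be an arithmetical theory of infinite height.
A pair $(P, \preccurlyeq)$ is realizable in $T$ if and only if it equals $(P_\Gamma, \preccurlyeq_\Gamma)$ for some $T$-reflexive Orey system $\Gamma$.
\end{thm}

Theories of finite height are covered by Theorem \ref{Thm:Ill}.
The next lemma is our tool for checking reflexivity.

\begin{lem}[In $\PA$]\label{Lem:Horn}
For every $v$, we have $v \models_\Gamma \Box A$ if and only if $A \in P_\Gamma$.
Moreover, $v \models_\Gamma A$ for every theorem $A$ of $\ILM$.
\end{lem}
\begin{proof}
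The first statement holds because $\Gamma \vdash (\neg A \land q_k) \rhd (\bot \land q_l)$ is equivalent to $\Gamma \vdash_k A$.
In particular, $v \models_\Gamma \Box A$ for each theorem $A$.

Since $\Gamma$ contains the formulas $\Box(q_{k+1} \to q_k)$, a witness $k$ can always be increased.
With this remark, \textbf{L2}, \textbf{J1}--\textbf{J4} and \textbf{M} follow from the same axioms applied under $\Gamma$.
For \textbf{J5}, note that $\Box\Box q_l$ yields $\Box(\Diamond A \to \Diamond(A \land q_l))$, and hence $\Diamond A \rhd (A \land q_l)$.
For \textbf{L3}, suppose $\Gamma \vdash_k \Box A \to A$.
Using $\Box\Box q_k$ we get $\Gamma \vdash \Box\Box(\Box A \to A)$.
Hence $\Gamma \vdash \Box\Box A$, and so $\Gamma \vdash_k A$.
\end{proof}

\subsection{The Orey system of a realization}

\begin{prop}\label{Prop:Nec}
Every pair realizable in an arithmetical theory $T$ equals $(P_\Gamma, \preccurlyeq_\Gamma)$ for an Orey system such that $\PA \vdash \forall k\, \Box_T \Rf(\dot k)$.
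In particular, this system is $T$-reflexive.
\end{prop}
\begin{proof}
Fix a program for the realization $*$.
A formula is in scope if the program halts on all of its variables.
Let $\gamma$ list the formulas $(A \land q_k) \rhd (B \land q_l)$ such that $A, B$ are in scope and $T_k \vdash A^* \to \Diamond_l B^*$.

Reason in $\PA$.
We first show the following for $A, B$ in scope.
\begin{quote}
($\dagger$) If $\Gamma \vdash (A \land q_k) \rhd (B \land q_l)$, then every $\Pi_1$ theorem of $T_l + B^*$ is a theorem of $T_k + A^*$.
\end{quote}
Extend $*$ to the finitely many variables of a given derivation.
Send $q_j$ to the conjunction of $T_j$, and send the variables out of scope to $\bot$.
Consider a valuation that makes $X \rhd Y$ true exactly when every $\Pi_1$ theorem of $T_0 + Y^*$ is a theorem of $T_0 + X^*$.
It makes $\Box X$ true exactly when $T_0 \vdash X^*$.

By Fact \ref{Fact:OH}.3, this valuation satisfies $\Box X$ for every theorem $X$.
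It clearly satisfies \textbf{L2} and \textbf{J1}--\textbf{J4}.
It satisfies \textbf{J5} by provable $\Sigma_1$-completeness, and \textbf{M} because $(\Box X)^*$ is equivalent to a $\Sigma_1$ sentence.
For \textbf{L3}, suppose $T_0 \vdash \Box_T X^* \to X^*$.
By L\"ob's theorem $T \vdash X^*$, so $T_0 \vdash \Box_T X^*$, and hence $T_0 \vdash X^*$.
The valuation satisfies the formulas listed by $\gamma$, because $T_0 + \Diamond_l B^*$ proves every $\Pi_1$ theorem of $T_l + B^*$.
It also satisfies $\Box(q_{j+1} \to q_j)$ and $\Box\Box q_j$.
Hence it satisfies the conclusion of the derivation, and ($\dagger$) follows.

Let $A, B$ be in scope.
By ($\dagger$) and Fact \ref{Fact:OH}.2,
\begin{equation}\label{Eq:Nec}
A \preccurlyeq_\Gamma B \iff A^* \rhd_T B^*.
\end{equation}
Also $\Gamma \vdash_k A$ implies $T_k \vdash A^*$ by ($\dagger$).
Conversely, if $T_k \vdash A^*$, then $(\neg A \land q_k) \rhd (\bot \land q_0) \in \Gamma$, and so $\Gamma \vdash_k A$.
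In the standard model, these facts say that $*$ realizes $(P_\Gamma, \preccurlyeq_\Gamma)$.

Still in $\PA$, suppose that $\Rf(k)$ fails for $n$.
Let $C$ be the conjunction of the formulas $A \leq n$ in scope with $\Gamma \vdash_k A$.
For an assignment $v$, let $C_v$ result from $C$ by replacing each occurrence of a variable outside all $\rhd$ by $\top$ or $\bot$, according to $v$.
Put $D :\equiv \bigvee_v C_v$.
Then $C \to D$ is a tautology, so $T_k \vdash D^*$.
But $D^*$ is a Boolean combination of $\Pi_2$ sentences, and it is false by (\ref{Eq:Nec}) and the choice of $n$.
So $\PA$ proves that uniform $\Pi_3$-reflection for $T_k$ implies $\Rf(k)$, for all $k$.
Fact \ref{Fact:OH}.1 completes the proof.
\end{proof}

\section{The embedding theorem}\label{Sec:Emb}

In this section, we construct a realization from an Orey system.
The ranks used below are Berarducci's \cite{Ber90} (see also \cite{JdJ98}).
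Choosing the finite model only at the time of the first move is the method of Shavrukov and Zambella \cite{Sha93,Zam94}, which Strannegård \cite{Str99} applied to $\ILM$.
The additional ingredient is the link between the rank $k$ and the variable $q_k$.
It allows the true interpretability relation to be $\Pi_2$ rather than r.e.

\subsection{Preparations for the proof of Theorem \ref{Thm:Main}}\label{Sec:Prep}

In this subsection, $T$ is any arithmetical theory and $\Gamma$ is any Orey system.
Let $\Gamma_s$ consist of the members of $\Gamma$ listed within $s$ steps, together with $\Box(q_{j+1} \to q_j)$ and $\Box\Box q_j$ for $j \leq s$.
An \textit{$s$-model} is a model with a distinguished point $z$ that forces $\Gamma_s$.
Its \textit{worlds} are the members of $R[z]$.
A world is always coded together with its model.

We define a process that runs through the times $s = 0, 1, 2, \ldots$.
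Its position at the beginning of time $s$ is $w(s)$.
It starts at a special position, the \textit{origin}.
Its first move, if there is one, selects a model and goes to a world.
All later moves stay among the worlds of this model, and the origin is then identified with its point $z$.

Every move has a \textit{name} and a \textit{rank}.
Let $\lambda(x)$ say that there is a last move and that its name is $x$.
The process refers to $\lambda$, and both are obtained by the diagonal lemma.
A name $m$ is \textit{refuted} at time $s$ if some number $\leq s$ codes a $T$-proof of $\neg\lambda(\bar m)$.
It is \textit{$k$-refuted} if this proof can be taken to be a $T_k$-proof.

From the origin, the following moves are possible at time $s$.
\begin{description}
\item[(F1)] The name $\seq{1, A, B, l}$ is refuted and $\Gamma_s \nvdash (A \land q_s) \rhd (B \land q_l)$.
Go to the least world $x$ of an $s$-model such that $x \Vdash A \land q_s$ and no $S_z$-successor of $x$ forces $B \land q_l$.
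The rank is $s$.
\item[(F2)] The name $\seq{2, B, k}$ is $k$-refuted, $k < s$, and $\Gamma_s \nvdash \Box\neg(B \land q_k)$.
Go to the least world of an $s$-model that forces $B \land q_k$.
The rank is $k$.
\end{description}
Now suppose that exactly $j \geq 1$ moves have been made, and that the latest one had rank $r$ and led to $x$.
Then the following moves are possible at time $s$.
\begin{description}
\item[(R)] The name $\seq{3, j, y}$ is refuted and $x R y$.
Go to $y$.
The rank is $s$.
\item[(S)] The name $\seq{4, y, k}$ is $k$-refuted, $k < r$, and $x S_{w(k)} y$.
If $w(k)$ is the origin, we also require $y \Vdash q_k$.
Go to $y$.
The rank is $k$.
\end{description}
If any move is possible, the one with the least name is made.
The rank of a move never exceeds its time, so $w(k)$ in (S) is already defined.
By Fact \ref{Fact:KC}, the process is provably recursive in $\PA$.

Within $\PA$, we shall often show that $T$ proves a statement by reasoning in $T$.
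There we may use any true $\Sigma_1$ statement, such as the history of the process up to a given time.

\begin{lem}[In $\PA$]\label{Lem:Basic}\leavevmode
\begin{enumerate}
\item A move from a world $x$ to a world $y$ satisfies $R[y] \subseteq R[x]$.
If some move is made, then there is a last move.
\item For every $k$, $T$ proves that no move of rank $\leq k$ is the last move.
\item If the first move is made at a time $s \geq k$ and the last move has rank $> k$, then the last position forces $q_k$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The inclusion holds by the definition of a model, and it is proper for (R).
So the number of (R)-moves is bounded.
Each (S)-move lowers the rank.

2. The moves of type (F1) or (R) with rank $\leq k$ are made by time $k$.
The theory $T$ knows the list of these moves and proves $\neg\lambda(\bar m)$ for each of their names $m$.
Now reason in $T$.
If a move of type (F2) or (S) has rank $\leq k$ and name $m$, then $\Box_k \neg\lambda(\dot m)$.
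By Fact \ref{Fact:OH}.1, $\neg\lambda(m)$.

3. If the last move has type (F1) or (F2), or is an (S)-move for which $w(\text{rank})$ is the origin, then its target forces some $q_j$ with $k \leq j \leq s$.
Hence it forces $q_k$.
Otherwise the target is an $R$-successor of a world, and $\Box\Box q_k \in \Gamma_s$.
\end{proof}

Next we define truth at the origin, working in $\PA$.
Call $A$ \textit{required} if it is in scope and $\Gamma \vdash_k A$ for some $k$ with $\Rf(k)$.
Any finitely many required formulas are satisfied by a common assignment, as we see by applying $\Rf$ to the largest $k$ involved.
By K\"onig's lemma for definable binary trees, there is a definable assignment $v_0$ such that
\begin{equation}\label{Eq:Origin}
v_0 \models_\Gamma A \quad\text{for every required formula } A.
\end{equation}
Let $A^+$ be the following sentence.
\begin{quote}
Either no move is made and $v_0 \models_\Gamma A$, or the target of the last move forces $A$.
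\end{quote}
Provably in $\PA$, the map $A \mapsto A^+$ commutes with the Boolean connectives.
Our realization is $p_i^* :\equiv p_i^+$.

If $m$ is $\seq{2, B, k}$, or is $\seq{4, y, k}$ with $y \Vdash B$, then $\lambda(m)$ implies $B^+$.
For fixed $B$ this is a single theorem of $\PA$, and so it is provable in some fragment $T_{l_B}$.
By Fact \ref{Fact:OH}.2, to prove $A^+ \rhd_T B^+$ it suffices to prove $T \vdash A^+ \to \Diamond_l B^+$ for all large $l$.

\begin{lem}\label{Lem:World}
For all $A$ and $B$, $\PA$ proves that if the last move leads to $x$, then:
\begin{enumerate}
\item $T$ proves that the last position is in $R[x]$;
\item $x \Vdash A \rhd B$ if and only if $A^+ \rhd_T B^+$.
\end{enumerate}
\end{lem}
\begin{proof}
Reason in $\PA$.
Suppose that the last move is the $j$-th one and is made at time $n$.
Then $w(k) = x$ for all $k > n$.

1. Reason in $T$.
There is a last move, and its rank exceeds $n$ by Lemma \ref{Lem:Basic}.2.
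The $j$-th move has rank $\leq n$, and (S)-moves lower the rank.
So an (R)-move is made after time $n$.
Let $u$ be the target of the last (R)-move, and call the moves after it \textit{final}.
All final moves are (S)-moves of rank $> n$.
We have $R[w(k)] \subseteq R[x]$ for all $k > n$.
Hence $u \in R[x]$, and a final move of rank $k$ leads into $R[w(k)] \subseteq R[x]$.

2. $(\Rightarrow)$:
Suppose $x \Vdash A \rhd B$, and let $l > \max(n, l_B)$.
Reason in $T + A^+$.
The last position $y$ lies in $R[x]$ and forces $A$.
Choose $y'$ with $y S_x y'$ and $y' \Vdash B$, and put $m := \seq{4, y', l}$.
We know that $w(l) = x$ and that the last move has rank $> l$.
If $m$ were ever $l$-refuted, a further move would therefore be made.
Hence $\Diamond_l \lambda(\dot m)$, and so $\Diamond_l B^+$.

$(\Leftarrow)$:
Suppose that $y \in R[x]$ forces $A$ and that no $S_x$-successor of $y$ forces $B$.
Put $m := \seq{3, j, y}$, and let $\sigma$ be the $\Sigma_1$ sentence saying that the $(j+1)$-st move has name $m$.
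Since no further move is made, $T \nvdash \neg\lambda(\bar m)$.
As $\lambda(\bar m)$ implies $\sigma \land A^+$, we get $T + A^+ \nvdash \neg\sigma$.
It remains to show $T + B^+ \vdash \neg\sigma$.

Reason in $T + \sigma$, with $u$ and the final moves as in 1.
Let $Z$ be the set of $S_x$-successors of $y$.
Then $\{y\} \cup R[y] \subseteq Z$, and so $u \in Z$.
Consider a final move of rank $k$, starting in $Z$.
Since $k > n$, either $w(k) = x$, or $w(k)$ is a position taken after the $(j+1)$-st move.
In the first case the move stays in $Z$ because $S_x$ is transitive.
In the second case it leads into $R[w(k)] \subseteq R[y] \subseteq Z$.
So the last position is in $Z$, and $\neg B^+$ holds.
\end{proof}

\begin{lem}\label{Lem:Origin}
For all $A$ and $B$, $\PA$ proves that if no move is made and $\forall k\, \Box_T \Rf(\dot k)$, then $A \preccurlyeq_\Gamma B$ if and only if $A^+ \rhd_T B^+$.
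\end{lem}
\begin{proof}
Reason in $\PA$ under the two assumptions.

$(\Rightarrow)$:
Let $l \geq l_B$.
Choose $k$ and $n \geq \max(k, l)$ with
\begin{equation}\label{Eq:Step}
\Gamma_n \vdash (A \land q_k) \rhd (B \land q_l).
\end{equation}
Reason in $T + A^+$.
We know (\ref{Eq:Step}) and $\Rf(k)$.
We also know that no move is made by time $n$, and that a last move must have rank $> n$.
There are two cases.

(Case 1): Some move is made.
By Lemma \ref{Lem:Basic}.3, the last position $x$ forces $A \land q_k$.
The selected model is an $s$-model with $s > n$.
So by (\ref{Eq:Step}) there is $y$ with $x S_z y$ and $y \Vdash B \land q_l$.
Here $w(l)$ is the origin and the last move has rank $> l$.
Hence the name $\seq{4, y, l}$ is never $l$-refuted, and so $\Diamond_l B^+$.

(Case 2): No move is made.
Then $v_0 \models_\Gamma A$.
If $\Gamma \vdash \Box\neg(B \land q_l)$, then $\Gamma \vdash_k \neg A$ by (\ref{Eq:Step}).
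The formula $\neg A$ is standard and hence in scope, so it would be required, contrary to (\ref{Eq:Origin}).
Thus $\Gamma_s \nvdash \Box\neg(B \land q_l)$ for all $s$.
Since no move is made, the name $\seq{2, B, l}$ is never $l$-refuted.
Again $\Diamond_l B^+$.

$(\Leftarrow)$:
Suppose that $l$ satisfies $\Gamma \nvdash (A \land q_k) \rhd (B \land q_l)$ for all $k$.
Put $m := \seq{1, A, B, l}$, and let $\sigma$ be the $\Sigma_1$ sentence saying that the first move has name $m$.
Since no move is made, $T \nvdash \neg\lambda(\bar m)$.
Hence $T + A^+ \nvdash \neg\sigma$.

Reason in $T + \sigma$.
Let $x$ be the target of the first move, and let $Z$ be the set of its $S_z$-successors.
No member of $Z$ forces $B \land q_l$.
An (S)-move along $S_z$ stays in $Z$, and every other later move leads into $R[x] \subseteq Z$.
So the last position is in $Z$.
The first move is made after time $l$ and the last move has rank $> l$, so the last position forces $q_l$.
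Hence $\neg B^+$.
This shows $T + B^+ \vdash \neg\sigma$, and so $A^+ \rhd_T B^+$ fails.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}\label{Sec:Proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Necessity is Proposition \ref{Prop:Nec}.
For sufficiency, let $\Gamma$ be $T$-reflexive and let $*$ be the realization defined above.
By Lemmas \ref{Lem:World} and \ref{Lem:Origin}, $T$ proves $(A \rhd B)^+ \leftrightarrow A^+ \rhd_T B^+$.
By induction on $A$, we obtain $T \vdash A^* \leftrightarrow A^+$ for all $A$.

In the standard model no move is made.
Otherwise $T$ would prove that the last position lies in a particular finite model.
It would then prove $(\Box^n \bot)^+$ for some $n$, although it has infinite height.

Suppose $A \in P_\Gamma$, say $\Gamma_n \vdash \Box(q_k \to A)$ with $n \geq k$.
Reason in $T$.
If no move is made, then $A^+$ follows from $\Rf(\bar k)$ and (\ref{Eq:Origin}).
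Otherwise the first move is made after time $n$.
By Lemma \ref{Lem:Basic}, the last position forces $q_k$, and hence it forces $A$.
Thus $T \vdash A^*$.

Suppose $A \notin P_\Gamma$, and put $m := \seq{1, \neg A, \bot, 0}$.
The non-derivability condition of (F1) holds for $m$ at all times.
Since no move is made, $T \nvdash \neg\lambda(\bar m)$.
As $\lambda(\bar m)$ implies $\neg A^+$, we get $T \nvdash A^*$.

Finally, both assumptions of Lemma \ref{Lem:Origin} are true in the standard model.
So $A \preccurlyeq_\Gamma B$ holds exactly when $T + A^*$ interprets $T + B^*$.
\end{proof}

\subsection{Consequences of Theorem \ref{Thm:Main}}

Letting the theory vary gives a criterion that does not mention arithmetic.

\begin{cor}\label{Cor:Sound}
A pair is realizable in some sound arithmetical theory if and only if it equals $(P_\Gamma, \preccurlyeq_\Gamma)$ for a reflexive Orey system $\Gamma$.
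\end{cor}
\begin{proof}
If $T$ is sound, a $T$-reflexive system is reflexive.
If $\Gamma$ is reflexive, take $T := \PA + \forall k\, \Rf(k)$.
\end{proof}

\begin{cor}\label{Cor:Transfer}
Let $T$ have infinite height.
Suppose that every $\Pi_3$ theorem of $S$ is a theorem of $T$, and that $T$ proves this.
Then every pair realizable in $S$ is realizable in $T$, and so $\I_S$ embeds into $\I_T$.
In particular, $\I_\PA$ embeds into $\I_T$ for every $T$ of infinite height.
\end{cor}
\begin{proof}
The system given by Proposition \ref{Prop:Nec} for $S$ is $T$-reflexive, because $\Rf(k)$ is $\Pi_3$ in $\PA$.
To embed $\I_S$, start from a realization that enumerates all sentences.
\end{proof}

\section{Realizable theories}\label{Sec:Pos}

In this section, we treat three cases in which the criterion takes a simple form.

\subsection{Finitely presented algebras}

For a set $\Delta$ of $\rhd$-formulas without the variables $q_k$, let $\Delta^\circ$ be obtained by adding all $\Box q_k$ and the formulas that belong to every Orey system.
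Substituting $\top$ for the $q_k$ shows that $\Delta^\circ \vdash_k A$ if and only if $\Delta \vdash \Box A$, and that $A \preccurlyeq_{\Delta^\circ} B$ if and only if $\Delta \vdash A \rhd B$.

Call a finite $\Delta$ \textit{$n$-good} if some $v$ satisfies $v \models_{\Delta^\circ} A$ for all $A \leq n$ with $\Delta \vdash \Box A$.
This property is decidable.

\begin{lem}\label{Lem:Good}
Let $V$ be a maximal consistent set that contains $\Box A \to A$ for all $A \leq n$.
Let $\Delta \subseteq V$ be a finite set of $\rhd$-formulas containing every $\rhd$-formula in $V$ that is a subformula of some $A \leq n$.
Then $\Delta$ is $n$-good.
\end{lem}
\begin{proof}
Let $v$ evaluate the variables as $V$ does.
Then $v \models_{\Delta^\circ} A$ if and only if $A \in V$, for all $A \leq n$.
If $\Delta \vdash \Box A$ with $A \leq n$, then $\Box A \in V$, and so $A \in V$.
\end{proof}

The next proposition is close in spirit to Strannegård's compactness theorem \cite{Str99}, and we claim no novelty for this special case.

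\begin{prop}\label{Prop:RE}
Suppose that $P$ has a truth completion in which the set of $\rhd$-formulas is r.e.
Then $P$ is realizable in every $T$ of infinite height.
\end{prop}
\begin{proof}
Let $\Delta$ be that r.e.\ set.
By Lemma \ref{Lem:Good}, we can search recursively for finite sets $\Delta_0 \subseteq \Delta_1 \subseteq \cdots$ with union $\Delta$ such that $\Delta_n$ is $n$-good.
Put $\Gamma := (\bigcup_n \Delta_n)^\circ$, and let $n$ be in scope once $\Delta_n$ has been found.
Then $P_\Gamma = P$.

We prove $\Rf(k)$ in $\PA$.
If the search gets stuck, then the scope is empty or the last set found is a witness.
Otherwise, given $n$, choose $t \geq n$ so large that $\Delta_t$ derives all of the finitely many relevant formulas that the union derives.
These are the formulas $\Box A$ and the $\rhd$-subformulas of $A$, for $A \leq n$.
Now use that $\Delta_t$ is $t$-good.
\end{proof}

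\begin{cor}
Let $T$ be $\Sigma_1$-sound.
A finitely presented $\ILM$-algebra embeds into $\I_T$ if and only if it has SDP.
\end{cor}
\begin{proof}
We may assume that the theory $P$ of the algebra is generated by one formula $C$.
(Variables other than the generators are left free. This preserves SDP, as the proof will show.)
Let $U$ be a truth completion of $P$ in the variables of the generators.
Let $\Delta$ consist of $\Box C$ and the $\rhd$-subformulas of $C$ that lie in $U$, and let $v$ agree with $U$ on the generators.

By Lemma \ref{Lem:Horn}, $U' := \{A : v \models_{\Delta^\circ} A\}$ is maximal consistent.
It contains $C$ and $\Box C$, and hence $P$.
Let $P' := \{A : \Delta \vdash \Box A\}$, which is a modal theory containing $P$.
If $A$ involves only the generators and $A \in P'$, then $\Box A \in U$, and so $A \in P$.
Thus $P'$ and $P$ agree on such formulas.

Now define $\Gamma$ as in Proposition \ref{Prop:RE}, but list only the fixed set $\Delta$ and send all other variables to $\bot$.
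That is, let $U''$ and $P''$ consist of the formulas whose substitution instance, with $\bot$ for every non-generator, lies in $U'$ and in $P$ respectively.
Then $U''$ is a decidable truth completion of $P''$, and $P''$ presents the given algebra.
Proposition \ref{Prop:RE} applies to $P''$.
The converse was noted in Section \ref{Sec:Prelim}.
\end{proof}

\subsection{Theories that are not $\Sigma_1$-sound}

\begin{thm}\label{Thm:Ill}
Suppose that $T$ is not $\Sigma_1$-sound.
An r.e.\ modal theory $P$ is realizable in $T$ if and only if $P$ and $T$ have the same height.
\end{thm}
\begin{proof}
Necessity is clear.
By (\ref{Eq:Root}), the set $\{\Box A : A \in P\}^\circ$ presents $P$.
We choose a suitable definition of this set in each of two cases.

(Case 1): The height is infinite.
Let $P_n$ consist of the first $n$ members of $P$.
Some point of some model forces $\boxdot\bigwedge P_n \land \Diamond^{n+1}\top$.
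Along an $R$-chain, each formula $\Box A \to A$ fails at most once.
So some point forces $\Box\bigwedge P_n$ and all $\Box A \to A$ with $A \leq n$.
By Lemma \ref{Lem:Good}, we can search recursively for an $n$-good set $\Delta_n \supseteq \{\Box A : A \in P_n\}$.

Fix a false $\Sigma_1$ theorem of $T$.
Search for $\Delta_0, \Delta_1, \ldots$ in turn, and simultaneously for a witness of this theorem.
When $\Delta_n$ is found, list $\Box A$ for $A \in P_n$ and put $n$ in scope.
If a witness appears, list the last $\Delta_n$ found, if any, and stop.
Let $\Gamma$ be the listed set, completed by the operation $\circ$.
In the standard model $P_\Gamma = P$.
But $T$ proves that a witness appears, and hence that $\forall k\, \Rf(k)$.
So Theorem \ref{Thm:Main} applies.

(Case 2): The height is a finite number $h \geq 1$.
List $\Box\Box^h\bot$ at step $0$, and then the formulas $\Box A$ with $A \in P$.
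Stop just before the listed formulas would derive $\Box\Box^{h-1}\bot$.
By (\ref{Eq:Root}), this never happens in the standard model.
Complete the listed set by $\circ$, and apply the construction of Subsection \ref{Sec:Prep}.
By Lemma \ref{Lem:World} and induction on $A$, $\PA$ proves that if some move is made, then $A^* \leftrightarrow A^+$.

Put $m := \seq{1, \Diamond^{h-1}\top, \bot, 0}$.
Provably, the non-derivability condition of (F1) always holds for $m$.
Also $T \vdash \lambda(\bar m) \to \neg\Box_T^{h-1}\bot$.
Since $T \vdash \Box_T\Box_T^{h-1}\bot$, we get $T \vdash \Box_T\neg\lambda(\bar m)$.
Hence $T$ proves that some move is made, and so $T \vdash A^* \leftrightarrow A^+$ for all $A$.

In the standard model no move is made.
Indeed, every world forces $\Box^h\bot$, so Lemma \ref{Lem:World}.1 would otherwise give $T \vdash \Box_T^{h-1}\bot$.
Now the argument of Subsection \ref{Sec:Proof} shows that $*$ realizes $P$.
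It does not need $\Rf$, because $T$ refutes the case in which no move is made.
\end{proof}

\subsection{Boolean combinations of sentences}

Next we determine which patterns of interpretability can occur among the Boolean combinations of a recursive sequence of sentences.
A \textit{propositional theory} is a set of $\rhd$-free formulas closed under tautological consequence.

We shall use the following operation twice.
Given a point $w$ of a model and numbers $k \leq N$, the \textit{$(k,N)$-labelling} of $w$ is the submodel on $\{w\} \cup R[w]$ in which $q_j$ is true at $w$ exactly for $j \leq k$, and at the other points exactly for $j \leq N$.

\begin{thm}\label{Thm:Bool}
Let $T$ have infinite height, and let $\preccurlyeq$ be a binary relation on $\rhd$-free formulas.
The following are equivalent.
\begin{enumerate}
\item For some realization, $A \preccurlyeq B$ holds exactly when $T + A^*$ interprets $T + B^*$.
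\item There is a uniformly r.e.\ sequence $(F_n)$ of propositional theories, with $F_0$ consistent and contained in every $F_n$, such that $A \preccurlyeq B$ holds exactly when $\forall n\, (\neg B \in F_n \Rightarrow \neg A \in F_n)$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$:
Enumerate the $\Sigma_1$ sentences as $\sigma_0 \equiv \top, \sigma_1, \ldots$, and put $F_n := \{A : T + \sigma_n \vdash A^*\}$.

$(2 \Rightarrow 1)$:
Enumerate $F_0$ so that it stops before becoming inconsistent.
Let $F_{n,k}$ be the propositional theory generated by the members of $F_0 \cup F_n$ listed within $k$ steps.
Put every formula in scope.
Let $\gamma$ list $\Box(q_k \to A)$ for $A \in F_{0,k}$.
Let it also list $(A \land q_k) \rhd (B \land q_l)$ whenever $A, B$ are $\rhd$-free, $l < k$, and
\begin{equation}\label{Eq:Bool}
\forall n \leq l\; (\neg B \in F_{n,l} \Rightarrow \neg A \in F_{n,k}).
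\end{equation}
Clearly $A \preccurlyeq B$ implies $A \preccurlyeq_\Gamma B$.

Below, $\Gamma'$ is any finite part of $\Gamma$ and $N$ is sufficiently large.
For $j \leq N$ and an assignment $v$ to the finitely many relevant variables, let $(v, j)$ be a point without successors that agrees with $v$ and forces exactly $q_0, \ldots, q_j$.

Suppose $\neg A \notin F_n$ and $\neg B \in F_{n,l}$, where $l \geq n$.
Take all points $(v, j)$ such that $v$ satisfies $F_{n,j}$ if $j \geq n$, and $F_{0,j}$ if $j < n$.
Add a root $z$ for which $S_z$ is the total relation.
Then $z$ forces $\Gamma'$.
Indeed, suppose that $(A' \land q_k) \rhd (B' \land q_{l'})$ is listed and some point forces $A' \land q_k$.
Apply (\ref{Eq:Bool}) to $n$ if $l' \geq n$, and to $0$ otherwise.
In both cases we get a point $(v', l')$ that forces $B'$.
Now some point forces $A \land q_N$, and no point forces $B \land q_l$.
Hence $A \preccurlyeq_\Gamma B$ fails.

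It remains to prove $\Rf(k)$ in $\PA$.
Suppose that $C$ is not derivable from $F_{0,k} \cup \{\Box A : A \in F_0\}$.
Take a point $w$ that forces $\neg C$ and $F_{0,k}$, and whose successors force $F_{0,N}$.
To the $(k,N)$-labelling of $w$, add the points $(v, j)$ such that $v$ satisfies $F_{0,j}$.
Add a root $z$, and let $S_z$ be generated by $R$ and all pairs whose second member is one of these added points.
By (\ref{Eq:Bool}) for $n = 0$, the root forces $\Gamma'$.
Hence $\Gamma \nvdash_k C$.
By Lemma \ref{Lem:Horn}, any assignment satisfying $F_{0,k}$ therefore witnesses $\Rf(k)$.
\end{proof}

\section{Failure of Shavrukov's criterion and of mutual embeddability}\label{Sec:Neg}

In this section, we show that SDP is never sufficient for a $\Sigma_1$-sound theory, and that no criterion independent of the theory can replace it.

\subsection{A counterexample for all $\Sigma_1$-sound theories}

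\begin{thm}\label{Thm:CE}
There is an r.e.\ modal theory with SDP that is not realizable in any $\Sigma_1$-sound arithmetical theory.
\end{thm}

\begin{proof}
Choose distinct variables $p, c_i, e_i$ $(i \in \omega)$, leaving infinitely many variables unused.
Put
\begin{align*}
&a :\equiv p \land \Diamond\top, \qquad b :\equiv \neg p \land \Diamond\top, \qquad D :\equiv \Diamond a \land (a \rhd b),\\
&E_r :\equiv (a \to \Box r) \land (b \to \Diamond\neg r), \qquad C_i :\equiv c_i \land \Diamond(a \land \Box\Box\bot) \land \Diamond(b \land \Box\Box\bot).
\end{align*}
By \textbf{M}, $\ILM \vdash D \to \neg\Box E_r$ for every variable $r$.
This implication is modelled on Ignatiev's counterexample to interpolation.

Let $K$ be a non-recursive r.e.\ set with finite approximations $K_0 \subseteq K_1 \subseteq \cdots$.
Let $P$ be generated by the following axioms.
\begin{enumerate}
\item[(i)] $\Diamond e_i \to C_i \rhd D$, for all $i$;
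\item[(ii)] $\neg e_i$, for $i \in K$;
\item[(iii)] $c_i \to \Box(\Box\bot \to p_n) \lor \Box(\Box\bot \to \neg p_n)$, for $i \notin K_n$.
\end{enumerate}

\begin{cl}\label{Cl:Con}
If $i \notin K$, then $\neg e_i \notin P$.
If $i \in K$, then $\neg(C_i \land \Box E_r) \notin P$ for some variable $r$.
\end{cl}
\begin{proof}
For the first statement, use a one-point model in which only $e_i$ is true.
For the second, let $r$ be an unused variable $p_n$ with $i \in K_n$.
Take the model generated by $w R x R t$ and $w R y R t'$, with the least possible relations $S$.
Make $c_i$ true only at $w$, $p$ only at $x$, and $r$ only at $t$.
Make all other variables false everywhere.
Then all axioms hold at all points, and $w \Vdash C_i \land \Box E_r$.
\end{proof}

\begin{cl}\label{Cl:Safe}
If $i \notin K$ and $\neg(D \land \Box E) \in P$, then $\neg(C_i \land \Box E) \in P$.
\end{cl}
\begin{proof}
Let $H$ be a conjunction of axioms with $\boxdot H \vdash \neg(D \land \Box E)$, and suppose $\neg(C_i \land \Box E) \notin P$.
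Call $p$ and the variables of $E$ and $H$ \textit{relevant}.
Some point $w$ of some model forces $C_i \land \Box E \land \boxdot H$, together with the axioms (iii) for $i$ and all relevant variables.
So all successors of $w$ of height $0$ agree on the relevant variables.
Let $t$ be one of them, and let $x, y \in R[w]$ be points of height $1$ with $x \Vdash a$ and $y \Vdash b$.

Form a new model on $\{w', x, y, t\}$ with $R[w'] = \{x, y, t\}$ and $R[x] = R[y] = \{t\}$.
Let $S_{w'}$ be generated by $R$ and the pair $(x, y)$.
Keep the values of the variables at $x, y, t$, and make all variables false at $w'$.
The points $x, y, t$ force the same formulas in the relevant variables as before.
Hence $w' \Vdash D \land \Box E \land \Box H$.
The axioms (ii) and (iii) hold trivially at $w'$.
So do the axioms (i), because $C_j$ can hold only at points of height $\geq 2$.
This contradicts the choice of $H$.
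\end{proof}

Consider the valuation that makes all variables false, and makes $A \rhd B$ true exactly when, for all $E$, $\neg(B \land \Box E) \in P$ implies $\neg(A \land \Box E) \in P$.
It makes $\Box A$ true exactly when $A \in P$.
It satisfies the axioms of $\ILM$: for \textbf{J5} use $\Box E \to \Box\Box E$, for \textbf{M} use $\Box C \land \Box E \leftrightarrow \Box(C \land E)$, and the others are immediate.
It trivially satisfies (ii) and (iii).
It satisfies (i) by (ii) if $i \in K$, and by Claim \ref{Cl:Safe} if $i \notin K$.
So it defines a truth completion of $P$, and $P$ has SDP.

Suppose that $*$ realizes $P$ in a $\Sigma_1$-sound $T$.
Let $J$ be the r.e.\ set $\{i : T \vdash C_i^* \to \Diamond_0 D^*\}$.
By (i) and Fact \ref{Fact:OH}.2,
\[
T \vdash \Box_T \neg e_i^* \lor \Box_T(C_i^* \to \Diamond_0 D^*).
\]
If $i \notin K$, the first disjunct is false by Claim \ref{Cl:Con}, and so $i \in J$.
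Conversely, let $i \in J$.
For every $r$ we have $T_0 \vdash D^* \to \neg\Box_T E_r^*$ by Fact \ref{Fact:OH}.3.
By provable $\Sigma_1$-completeness, $T \vdash \Diamond_0 D^* \to \neg\Box_T E_r^*$.
Hence $\neg(C_i \land \Box E_r) \in P$ for all $r$, and so $i \notin K$ by Claim \ref{Cl:Con}.
Thus the complement of $K$ is r.e., a contradiction.
\end{proof}

Together with Theorem \ref{Thm:Ill}, this shows that Shavrukov's criterion is correct for $\I_T$ exactly when $T$ is not $\Sigma_1$-sound.

\subsection{One-generated subalgebras and proof-theoretic strength}

We identify sets with their characteristic functions.
For a function $g : \omega^2 \to \{0, 1\}$, let $\Conv_g(i)$ say that $\lim_s g(i, s)$ exists.

\begin{defn}
A set $Z \subseteq \omega$ is \textit{$T$-approximable} if there is a primitive recursive $g$ such that, for every $i$, $Z(i) = \lim_s g(i, s)$ and $T \vdash \Conv_g(\bar i)$.
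\end{defn}

For $c \in \{0, 1\}$, we define formulas in one variable $p$:
\[
h_m :\equiv p \land \Box\neg p \land \Diamond^m\top \land \Box^{m+1}\bot, \qquad u_i^c :\equiv h_{4i+2} \rhd h_{4i+c}.
\]

\begin{defn}
An element of an $\ILM$-algebra \textit{codes} $Z$ if the following hold for all $i$, when $p$ is evaluated at this element.
\begin{enumerate}
\item $h_{4i+2} \neq 0$ and $u_i^0 \land u_i^1 \land \Diamond h_{4i+2} = 0$.
\item $\Diamond b \leq u_i^{Z(i)}$ for some $b \neq 0$ in the subalgebra that the element generates.
\end{enumerate}
\end{defn}

Coding is preserved by all embeddings, recursive or not.

\begin{thm}\label{Thm:Code}\leavevmode
\begin{enumerate}
\item If $T$ has infinite height, then every $T$-approximable set is coded in $\I_T$.
\item If $T$ is $\Sigma_2$-sound, then every set coded in $\I_T$ is $T$-approximable.
\end{enumerate}
\end{thm}

\begin{proof}
1. Let $g$ approximate $Z$ as in the definition, and put $d_{i,s} :\equiv h_{4\seq{i,s}+3}$.
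Let $\Ax_k$ consist of the following formulas, and put $\Ax := \bigcup_k \Ax_k$.
\begin{enumerate}
\item[(a)] $\neg(u_i^0 \land u_i^1 \land \Diamond h_{4i+2})$, if $\Conv_g(\bar i)$ has a $T$-proof with code $\leq k$;
\item[(b)] $\Diamond d_{i,s} \to u_i^{g(i,s)}$, for all $i$ and $s$;
\item[(c)] $\neg d_{i,s}$, if $g(i, s') \neq g(i, s)$ for some $s' > s$.
\end{enumerate}
Put every formula in scope.
Let $\gamma$ list $\Box(q_k \to A)$ for $A \in \Ax_k$, and
\begin{equation}\label{Eq:Moves}
(h_{4i+2} \land q_s) \rhd (h_{4i+g(i,s)} \land q_s) \quad\text{for all } i \text{ and } s.
\end{equation}

\begin{cl}[In $\PA$]\label{Cl:Code}\leavevmode
\begin{enumerate}
\item If $\Gamma \vdash_k C$, then $\Ax_k \cup \{\Box A : A \in \Ax\} \vdash C$.
\item $\neg h_m \notin P_\Gamma$, unless $\neg h_m$ is an axiom \textup{(c)}.
\item If $\lim_s g(i, s) = c$, then $h_{4i+2} \preccurlyeq_\Gamma h_{4i+c}$ holds and $h_{4i+2} \preccurlyeq_\Gamma h_{4i+1-c}$ fails.
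\end{enumerate}
\end{cl}
\begin{proof}
Let $\Gamma'$ be a finite part of $\Gamma$, and let $N \geq k$ bound the indices of the $q_j$ in it.
Let $\Ax'$ be the set of those $A$ for which some $\Box(q_j \to A)$ is in $\Gamma'$.
Suppose that a point $w$ forces $\Ax' \cap \Ax_k$, and forces $\Box A$ for all $A \in \Ax'$.
We extend the $(k,N)$-labelling of $w$ to a model of $\Gamma'$.

For each point $x \Vdash h_{4i+2}$ and each $s \leq N$, add a point $x_s$ at which exactly $p, q_0, \ldots, q_s$ are true.
Let $R[x_s]$ consist of the members of $R[x]$ of height $< 4i + g(i, s)$, and let $S_{x_s}$ be the restriction of $S_x$.
Then $x_s \Vdash h_{4i+g(i,s)}$.
It forces (a) and (b) because $p$ is false at its successors, and it forces (c) because of its height.
Add a root $z$, and let $S_z$ be generated by $R$ and the pairs $(x, x_s)$.
Then $z$ forces $\Gamma'$.

Applying this to countermodels given by Fact \ref{Fact:KC} proves 1.
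Next, let $w$ be the point of height $m$ in a chain, with $p$ true only at $w$, and take $k = N$ arbitrarily large.
All axioms hold throughout the chain, unless $\neg h_m$ is an axiom (c).
This proves 2.

For 3, the first statement follows from (\ref{Eq:Moves}).
Choose $l$ with $g(i, s) = c$ for all $s \geq l$, and use the chain with $m = 4i + 2$.
The only $S_z$-successors of $w$ that force $h_{4i+1-c}$ are points $w_s$ with $s < l$, and these do not force $q_l$.
This proves the second statement.
\end{proof}

Reason in $\PA$, and assume $\Conv_g(i)$ for all $i$ such that $\Conv_g(\bar i)$ has a $T$-proof with code $\leq k$.
Let $v$ make all variables false.
By Lemma \ref{Lem:Horn}, $v \models_\Gamma \Box A$ for all $A \in \Ax$.
The axioms (c) are trivially satisfied, and the axioms (a) in $\Ax_k$ are satisfied by Claim \ref{Cl:Code}.3.
If $v \models_\Gamma \Diamond d_{i,s}$, then $\neg d_{i,s}$ is not an axiom (c), and so $g(i, \cdot)$ is constant from $s$ on.
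So the axioms (b) are also satisfied, by Claim \ref{Cl:Code}.3.
Now Claim \ref{Cl:Code}.1 and Lemma \ref{Lem:Horn} give $\Rf(k)$.

For each $k$, the assumption just made amounts to finitely many theorems of $T$, and $\PA$ verifies this.
So $\Gamma$ is $T$-reflexive.
By Theorem \ref{Thm:Main}, some $*$ realizes $P_\Gamma$.
By (a), (b) and Claim \ref{Cl:Code}.2, $p^*$ codes $Z$, with $b = d_{i,s}$ for large $s$.

2. Suppose that $p^*$ codes $Z$.
Let $\tau_i^c$ be the $\Sigma_2$ sentence expressing $(\neg u_i^{1-c} \lor \Box\neg h_{4i+2})^*$.
Then $T \vdash \tau_i^0 \lor \tau_i^1$, and so this disjunction is true.
If $b \neq 0$, then $\Diamond b$ is true.
Since $T$ is $\Pi_2$-sound, it follows that $(u_i^{Z(i)})^*$ is true.
Also $(\Diamond h_{4i+2})^*$ is true.
Hence $\tau_i^c$ is true exactly for $c = Z(i)$.

Write $\tau_i^c$ as $\exists x\, \forall y\, \theta(i, c, x, y)$ with $\theta$ primitive recursive.
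Let $g(i, s)$ be the second component of the least pair $\seq{x, c} \leq s$ with $c \leq 1$ and $\forall y \leq s\, \theta(i, c, x, y)$, and let it be $0$ if there is no such pair.
Then $\lim_s g(i, s) = Z(i)$.
Moreover, $\PA$ proves that $\tau_i^0 \lor \tau_i^1$ implies $\Conv_g(\bar i)$.
\end{proof}

\begin{cor}\label{Cor:NonEmb}
Let $T$ be $\Sigma_2$-sound.
Let $S$ have infinite height and prove $\Box_T \tau \to \tau$ for every $\Sigma_2$ sentence $\tau$.
Then some one-generated subalgebra of $\I_S$ has no embedding into $\I_T$.
\end{cor}
\begin{proof}
Enumerate the primitive recursive functions $g_i : \omega^2 \to \{0, 1\}$.
Put $g(i, s) := 0$ until a $T$-proof of $\Conv_{g_i}(\bar i)$ appears.
After that, let $g(i, s)$ be the opposite of the latest value in the sequence $g_i(i, 0), g_i(i, 1), \ldots$ computed within $s$ steps, and $0$ if there is none.
By reflection, $S \vdash \Conv_g(\bar i)$ for each $i$, and the limits exist because $T$ is $\Sigma_2$-sound.
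So $Z := \lim_s g(\cdot, s)$ is $S$-approximable.
If $g_i$ witnessed that $Z$ is $T$-approximable, we would have $Z(i) = 1 - Z(i)$.
Now apply Theorem \ref{Thm:Code}.
\end{proof}

For example, if $\ZF$ is $\Sigma_1$-sound, then $\I_\PA$ embeds into $\I_\ZF$ by Corollary \ref{Cor:Transfer}, but not conversely.
For any $\Sigma_2$-sound $T$, we can also take $S$ to be $\PA$ plus these reflection sentences, which is sound.
So for such $T$, even a one-generated r.e.\ algebra with SDP can fail to embed into $\I_T$.

Finally we compute the invariant for $\PA$.
A set $Z$ is \textit{$\varepsilon_0$-r.e.} if $Z(i) = \lim_s f(i, s)$ for a recursive $f$ that admits a recursive \textit{counter} $o$.
This means that $o(i, s)$ is a standard notation for an ordinal below $\varepsilon_0$, that $o(i, s+1) \leq o(i, s)$, and that the inequality is strict whenever $f(i, s+1) \neq f(i, s)$.

\begin{fact}[Arai \cite{Ara10}]\label{Fact:Arai}
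Suppose that $\PA$ proves a disjunction $\tau^0 \lor \tau^1$ of $\Sigma_2$ sentences.
Then there are an elementary $f : \omega \to \{0, 1\}$ and an elementary function $o$ into a proper initial segment of $\varepsilon_0$ such that elementary arithmetic proves that $o$ is a counter for $f$, and that $\lim_s f(s) = c$ implies $\tau^c$.
\end{fact}

\begin{cor}
The sets coded in $\I_\PA$ are exactly the $\varepsilon_0$-r.e.\ sets.
\end{cor}
\begin{proof}
By Theorem \ref{Thm:Code}, it suffices to compare the $\PA$-approximable sets with the $\varepsilon_0$-r.e.\ sets.
Let $Z$ be $\PA$-approximable by $g$.
For each $i$, apply Fact \ref{Fact:Arai} to the sentences $\lim_s g(\bar i, s) = c$.
The functions and proofs it provides can be found by search from $i$, so $Z$ is $\varepsilon_0$-r.e.

Conversely, let $f$ and $o$ be given.
Let $g(i, s)$ be $f(i, t)$ for the largest $t$ such that the values of $f(i, \cdot)$ and $o(i, \cdot)$ up to $t$ are computed within $s$ steps and obey the conditions on a counter.
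Let it be $0$ if there is no such $t$.
For each $i$, $\PA$ proves $\Conv_g(\bar i)$ by transfinite induction up to $o(i, 0) + 1$.
\end{proof}

\section{Concluding remarks}

We have characterized recursive embeddability into $\I_T$ for every arithmetical theory $T$.
For finitely generated algebras this covers all embeddings.
We have not studied non-recursive embeddings of other algebras.

There is also a gap in our comparison of whole algebras.
Provable $\Pi_3$-conservativity suffices for $\I_S$ to embed into $\I_T$.
For $\Sigma_2$-sound $S$ and $T$, it is necessary that every $S$-approximable set be $T$-approximable.

\begin{prob}
Is there a conservation relation between sound theories $S$ and $T$ that is equivalent to the embeddability of $\I_S$ into $\I_T$?
\end{prob}

The counterexample in Theorem \ref{Thm:CE} is undecidable.
Moreover, a decidable theory with SDP is not obviously covered by Proposition \ref{Prop:RE}.

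\begin{prob}
Is every decidable modal theory with SDP realizable in $\PA$?
\end{prob}

\end{document}
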